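# Powers of the Euler product and commutative subalgebras: a proof without the affine Weyl group

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\mathfrak g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$. Kostant proved that, for $k\le h^\vee$, the $k$-th coefficient of the $\dim\mathfrak g$ power of the Euler product is, up to sign, the dimension of the subspace of $\wedge^k\mathfrak g$ spanned by the $k$-dimensional abelian subalgebras. He also gave five further expressions for this number. We give a short proof using only highest weight theory for $\mathfrak g$. Its main step is an inequality obtained by removing one factor from an exterior monomial. The case of equality shows that the two homological expressions need a correction at $k=h^\vee$, and determines that correction.

## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex simple Lie algebra, $\mathfrak b$ a Borel subalgebra, $\psi$ the highest root and $h^\vee$ the dual Coxeter number. Define integers $b_k$ by
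$$\prod_{p=1}^\infty(1-x^p)^{\dim\mathfrak g}=\sum_{k=0}^\infty b_kx^k .$$
In [Ko-4] Kostant compares $b_k$ with the following objects, for which we keep his notation.

The space $C_k\subset\wedge^k\mathfrak g$ is spanned by the lines $\wedge^k\mathfrak a$, where $\mathfrak a$ runs over the abelian subalgebras of dimension $k$. The abelian ideals of $\mathfrak b$ of dimension $k$ are written $\mathfrak a_\xi$, $\xi\in\Xi_k$. The line $\wedge^k\mathfrak a_\xi$ generates an irreducible $\mathfrak g$-module $V_\xi$, whose highest weight $\lambda_\xi$ is the sum of the roots of $\mathfrak a_\xi$.

Let $\{x_a\}$ be a basis of $\mathfrak g$ orthonormal for the Killing form, and let $Cas=\sum_a x_a^2$. For $x\in\mathfrak g$ put $dx=\frac12\sum_a x_a\wedge[x_a,x]$. Let $(d\mathfrak g)^k$ be the part of degree $k$ of the ideal of $\wedge\mathfrak g$ generated by $d\mathfrak g$.

Finally let $\mathfrak u=t\,\mathfrak g[t]$ and $\mathfrak u^-=t^{-1}\mathfrak g[t^{-1}]$. Let $H_*(\mathfrak u^-)$ be the homology of $\mathfrak u^-$. Let $\mathcal H^*(\mathfrak u)$ be the cohomology of $\mathfrak u$, computed from cochains supported in finitely many $t$-degrees. A subscript $k$ denotes the part of $t$-degree $-k$.

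**0.2.** We prove the following result (see §3.2).

**Theorem 0.1.** *For $0\le k\le h^\vee$ these seven numbers coincide:*
$$\begin{aligned}
&[1]\quad (-1)^kb_k\\
&[2]\quad \dim C_k\\
&[3]\quad \textstyle\sum_{\xi\in\Xi_k}\dim V_\xi\\
&[4]\quad \dim\{v\in\wedge^k\mathfrak g\mid Cas\,v=kv\}\\
&[5]\quad \dim\wedge^k\mathfrak g/(d\mathfrak g)^k\\
&[6]\quad \dim(\mathcal H^k(\mathfrak u))_k\\
&[7]\quad \dim(H_k(\mathfrak u^-))_k
\end{aligned}$$
*If $k<h^\vee$, then $[6]=\dim\mathcal H^k(\mathfrak u)$ and $[7]=\dim H_k(\mathfrak u^-)$.*

This is the main theorem of [Ko-4] (Theorem 4.23; we refer throughout to the arXiv text), with one necessary change. There the subscript $k$ in [6] and [7] is omitted even when $k=h^\vee$, and in that case the statement is false.

For example, let $\mathfrak g=\mathfrak{sl}_2$, so that $h^\vee=2$ and $b_2=0$. If $e$ is a root vector, then $t^{-1}e\wedge t^{-2}e$ is a cycle of nonzero weight. It is not a boundary, because $(\wedge^3\mathfrak u^-)_3\cong\wedge^3\mathfrak g$ has weight zero. So $H_2(\mathfrak u^-)\neq0$. (The proof in [Ko-4] applies Theorem 4.20 of that paper at a point where it requires $k<h^\vee$.)

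The same thing happens for every $\mathfrak g$, and the discrepancy can be computed. Let $\Xi^*$ be the set of $\xi\in\Xi_{h^\vee-1}$ such that no root of $\mathfrak a_\xi$ is orthogonal to $\psi$. Write $V_\lambda$ for the irreducible module of highest weight $\lambda$. In §3.3 we prove

**Theorem 0.2.** *The set $\Xi^*$ is not empty, and for $k=h^\vee$*
$$\dim\mathcal H^k(\mathfrak u)=\dim H_k(\mathfrak u^-)=(-1)^kb_k+\sum_{\xi\in\Xi^*}\dim V_{\lambda_\xi+\psi}.$$

**0.3.** Kostant's proof writes $b_k$ as an alternating sum over dominant alcoves by means of Macdonald's identity. It takes $H_*(\mathfrak u^-)$ from the theorem of Garland and Lepowsky [G], [G-L]. It then matches abelian ideals with the alcoves in the doubled fundamental alcove, and bounds the length of every other dominant alcove by counting walls. The equalities among [2]–[5] are quoted from [Ko-2] and [Ko-3].

Möseneder Frajria and Papi [M-P] later gave a unified treatment of [2]–[5]. It rests on Garland's formula for the Laplacian and on the Garland–Lepowsky theorem, both of which they quote. They do not consider $b_k$.

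Here the Garland–Lepowsky theorem, Macdonald's identity and all arguments with alcoves are replaced by one inequality, Theorem 2.3, which we have not found in the literature. It shows that $(H_n(\mathfrak u^-))_k=0$ when $n<k$ and $n<h^\vee$. The formula for $b_k$ is then an Euler characteristic.

The other ingredients are known, and we prove all of them.

- Theorem 1.1 is Garland's formula [G]; see [Ku] and [Ki] for other proofs. Checking such a formula in exterior degrees 1 and 2 is a familiar device, used for instance in [F-G-T], [F-W] and [W].
- Section 2.1 follows Kostant's method in [Ko-1] and [Ko-2]; compare Theorem 3.9 of [Ko-4].
- Section 3.1 follows [M-P], with Proposition 2.2 in place of the Garland–Lepowsky theorem.
- The ideals indexed by $\Xi^*$ occur in the work of Panyushev [P] and Suter [Su].

## 1. The Laplacian on $\wedge\mathfrak u^-$

**1.1.** Let $(\,,)$ be the Killing form and $\mathfrak k$ a compact form of $\mathfrak g$. Let $\mathfrak h\subset i\mathfrak k$ be the real form of a Cartan subalgebra $\mathfrak h_{\mathbb C}\subset\mathfrak b$, and identify $\mathfrak h$ with its dual. Let $\Delta\supset\Delta_+$ be the roots and the positive roots, let $\rho$ be half the sum of $\Delta_+$, and let $\mathfrak n=[\mathfrak b,\mathfrak b]$. For every $\lambda\in\mathfrak h$ put
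$$c(\lambda)=(\lambda,\lambda)+2(\rho,\lambda).$$
By definition $h^\vee=1+2(\rho,\psi)/(\psi,\psi)$, an integer at least 2. Since $Cas=1$ on $\mathfrak g$, we have $c(\psi)=1$, that is, $(\psi,\psi)=1/h^\vee$. Consequently, for $\alpha,\beta\in\Delta\cup\{0\}$,
$$(\alpha,\alpha)\le 1/h^\vee,\qquad 2(\alpha,\beta)\le 1/h^\vee\quad\text{if }\alpha\ne\beta. \tag{1.1}$$
The first inequality holds because $\psi$ is long. For the second we may suppose $|\alpha|\ge|\beta|$. Then the integer $2(\alpha,\beta)/(\alpha,\alpha)$ is less than 2 by Cauchy–Schwarz.

**1.2.** Write $x(p)=t^{-p}x$ for $x\in\mathfrak g$ and $p\ge1$, and put $\Lambda^n_k=(\wedge^n\mathfrak u^-)_k$. This space is finite dimensional, and it is zero for $n>k$. Let $E$ be the operator equal to $k$ on $\Lambda^n_k$. For $u$ in $\mathfrak g$ or in $\mathfrak u^-$, let $\theta(u)$ be the derivation of $\wedge\mathfrak u^-$ extending $\operatorname{ad}u$.

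Take the $x_a$ in $i\mathfrak k$, and give $\wedge\mathfrak u^-$ the Hermitian inner product induced by declaring the $x_a(p)$ orthonormal. The operators $\theta(x_a)$ are self-adjoint. Choose root vectors with $(e_\varphi,e_{-\varphi})=1$ and $\theta(e_{-\varphi})=\theta(e_\varphi)^*$. The usual expression for $Cas$ in terms of root vectors gives, for $v$ of weight $\lambda$,
$$\langle Cas\,v,v\rangle=c(\lambda)|v|^2+2\sum_{\varphi\in\Delta_+}|\theta(e_\varphi)v|^2. \tag{1.2}$$

Enumerate the $x_a(p)$ as $u_1,u_2,\dots$. Let $\varepsilon(u)$ be exterior multiplication by $u$, and put $\varepsilon_i=\varepsilon(u_i)$ and $\iota_i=\varepsilon_i^*$. The boundary operator defining $H_*(\mathfrak u^-)$ is
$$\partial=\sum_{i<j}\varepsilon([u_i,u_j])\,\iota_j\iota_i .$$
It maps $\Lambda^n_k$ to $\Lambda^{n-1}_k$. For $u,v\in\mathfrak u^-$ and $w\in\wedge\mathfrak u^-$ it satisfies
$$\partial(u\wedge v)=[u,v],\qquad \partial(u\wedge w)=\theta(u)w-u\wedge\partial w. \tag{1.3}$$
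Its adjoint $\partial^*$ is a combination of terms $\varepsilon\varepsilon\iota$, so it is an antiderivation. Since $\langle x,[x_a,x_b]\rangle=\langle[x_a,x],x_b\rangle$, we have
$$\partial^*x(p)=\tfrac12\sum_{i=1}^{p-1}\sum_a x_a(i)\wedge[x_a,x](p-i). \tag{1.4}$$

Both $\partial$ and $\partial^*$ commute with $\mathfrak g$. Put $L=\partial\partial^*+\partial^*\partial$. By finite dimensional Hodge theory, the harmonic space
$$Har^n_k=\Lambda^n_k\cap\ker L=\Lambda^n_k\cap\ker\partial\cap\ker\partial^*$$
is isomorphic to $(H_n(\mathfrak u^-))_k$ as a $\mathfrak g$-module.

The substitution $t\mapsto t^{-1}$ identifies $\mathfrak u$ with $\mathfrak u^-$, and $\mathcal H^*(\mathfrak u)$ is computed by the graded dual of the chain complex of $\mathfrak u$. Hence
$$\dim(\mathcal H^n(\mathfrak u))_k=\dim(H_n(\mathfrak u^-))_k=\dim Har^n_k. \tag{1.5}$$

**1.3.** We now compute $L$.

**Theorem 1.1** (Garland). *On $\wedge\mathfrak u^-$ we have $L=\frac12(E-Cas)$.*

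**Proof.** In any product of $\varepsilon$'s and $\iota$'s, move the $\iota$'s to the right using $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$. In $\partial\partial^*+\partial^*\partial$ the resulting terms $\varepsilon\varepsilon\varepsilon\iota\iota\iota$ cancel, because $\partial$ and $\partial^*$ are both odd. Thus $L$, like $E$ and $Cas$, is a locally finite combination of terms $\varepsilon\iota$ and $\varepsilon\varepsilon\iota\iota$. Such an operator is determined by its restrictions to $\wedge^1\mathfrak u^-$ and $\wedge^2\mathfrak u^-$.

On $\wedge^1\mathfrak u^-$, formula (1.4) gives $Lx(p)=\partial\partial^*x(p)=\frac12(p-1)x(p)$, as required.

Next let $u=x(p)$, $v=y(q)$ and $s=p+q$. By (1.3),
$$L(u\wedge v)-Lu\wedge v-u\wedge Lv=\partial^*[u,v]+\theta(v)\partial^*u-\theta(u)\partial^*v. \tag{1.6}$$
Put $X=\operatorname{ad}x$ and $Y=\operatorname{ad}y$. For $0<i<s$ put
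$$T_i=\sum_a x_a(i)\wedge(YXx_a)(s-i).$$
The operators $X$ and $Y$ are skew for the Killing form. So either can be moved from one factor of $\sum_a x_a\otimes x_a$ to the other at the cost of a sign. This gives
$$\sum_a x_a(i)\wedge(XYx_a)(s-i)=-T_{s-i},\qquad \sum_a(Xx_a)(i)\wedge(Yx_a)(s-i)=-T_i. \tag{1.7}$$
Substituting (1.4) and using (1.7), we find
$$\begin{aligned}
\partial^*[u,v]&=\tfrac12\sum_{i=1}^{s-1}(T_i+T_{s-i})=\sum_{i=1}^{s-1}T_i,\\
\theta(v)\partial^*u&=-\tfrac12\sum_{i=1}^{p-1}(T_i+T_{p-i})=-\sum_{i=1}^{p-1}T_i,\\
\theta(u)\partial^*v&=\tfrac12\sum_{i=1}^{q-1}(T_{s-i}+T_{p+i})=\sum_{i=p+1}^{s-1}T_i .
\end{aligned}$$
So the right side of (1.6) is $T_p$. If $L$ is replaced by $\frac12(E-Cas)$, the left side of (1.6) becomes $-\sum_a[x_a,x](p)\wedge[x_a,y](q)$. By (1.7) this is also $T_p$. Hence the two operators agree on $\wedge^2\mathfrak u^-$. QED

## 2. Extremal monomials

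**2.1.** Theorem 1.1 and (1.2) show that any $v\in\Lambda^n_k$ of weight $\lambda$ satisfies
$$(k-c(\lambda))\,|v|^2=2\Big(|\partial v|^2+|\partial^*v|^2+\sum_{\varphi\in\Delta_+}|\theta(e_\varphi)v|^2\Big).$$
This proves

**Proposition 2.1.** *If $0\neq v\in\Lambda^n_k$ has weight $\lambda$, then $c(\lambda)\le k$. Equality holds exactly when $v$ is harmonic and annihilated by $\mathfrak n$.*

Complete the $e_\varphi$ to a basis of $\mathfrak g$ by adding a basis of $\mathfrak h$. A *monomial* is a nonzero product $y_1(p_1)\wedge\dots\wedge y_n(p_n)$ with the $y_i$ in this basis, taken up to sign. We call $p_i$ the *degree* of the factor $y_i(p_i)$. The monomials with $\sum p_i=k$ form a weight basis of $\Lambda^n_k$. Call such a monomial *extremal* if its weight $\lambda$ satisfies $c(\lambda)=k$.

**Proposition 2.2.** *Each extremal monomial in $\Lambda^n_k$ is a highest weight vector of an irreducible $\mathfrak g$-submodule, and $Har^n_k$ is the direct sum of these submodules.*

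**Proof.** By Proposition 2.1, the $\mathfrak n$-invariants of $Har^n_k$ are the sum of the weight spaces of $\Lambda^n_k$ with $c(\lambda)=k$. The extremal monomials are therefore a weight basis of these invariants. Now apply complete reducibility. QED

**2.2.** For $n<k$, Proposition 2.1 can be improved by applying it to a shorter monomial. This is the main step.

**Theorem 2.3.** *Let $z\in\Lambda^n_k$ be a monomial of weight $\lambda$, where $n<k$. Then*
$$k-c(\lambda)\ \ge\ 1-\frac n{h^\vee}.$$

**Proof.** Write $z=y(r)\wedge z'$, where $y(r)$ is a factor of largest degree. Then $r\ge2$, since $n<k$. Let $\varphi$ be the weight of $y$ and $\mu$ the weight of $z'$, so that
$$c(\lambda)=c(\mu)+c(\varphi)+2(\mu,\varphi). \tag{2.1}$$
Proposition 2.1, applied to $z'$ and to $y(1)$, gives
$$c(\mu)\le k-r,\qquad c(\varphi)\le1. \tag{2.2}$$

If $\varphi$ is a root, then at most $r-1$ of the $n-1$ factors of $z'$ have weight $\varphi$. Indeed, they must be among $y(1),\dots,y(r-1)$. By (1.1) each of these contributes at most $2/h^\vee$ to $2(\mu,\varphi)$, and every other factor contributes at most $1/h^\vee$. Therefore
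$$2(\mu,\varphi)\le\frac{n+r-2}{h^\vee}. \tag{2.3}$$
This is also true if $\varphi=0$. Inserting (2.2) and (2.3) in (2.1) gives
$$k-c(\lambda)\ \ge\ 1-\frac n{h^\vee}+(r-2)\Big(1-\frac1{h^\vee}\Big), \tag{2.4}$$
and the last term is nonnegative. QED

**Corollary 2.4.** *If $n<h^\vee$ and $k\ne n$, then $Har^n_k=0$.*

**Proof.** If $k<n$, then $\Lambda^n_k=0$. If $k>n$, then $\Lambda^n_k$ contains no extremal monomial by Theorem 2.3, and Proposition 2.2 applies. QED

## 3. The main results

**3.1.** It remains to describe $Har^k_k$. Identify $\Lambda^k_k=\wedge^k(t^{-1}\mathfrak g)$ with $\wedge^k\mathfrak g$.

**Proposition 3.1.** *For every $k\ge0$,*
$$Har^k_k=\{v\in\wedge^k\mathfrak g\mid Cas\,v=kv\}=\big((d\mathfrak g)^k\big)^\perp=C_k=\bigoplus_{\xi\in\Xi_k}V_\xi .$$
*The extremal monomials in $\Lambda^k_k$ are the monomials $z_\xi$ spanning the lines $\wedge^k\mathfrak a_\xi$, $\xi\in\Xi_k$.*

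**Proof.** The first equality is Theorem 1.1. Since $\Lambda^{k+1}_k=0$, the operator $\partial^*$ vanishes on $\Lambda^k_k$. Thus $Har^k_k$ is the kernel of $\partial$ on $\Lambda^k_k$, which is the orthogonal complement of $\partial^*\Lambda^{k-1}_k$. Now
$$\Lambda^{k-1}_k=t^{-2}\mathfrak g\otimes\Lambda^{k-2}_{k-2},$$
both sides being zero if $k<2$. By (1.4), $\partial^*(x(2)\wedge w)=dx\wedge w$ for $w\in\Lambda^{k-2}_{k-2}$. Hence $\partial^*\Lambda^{k-1}_k=(d\mathfrak g)^k$, which gives the second equality.

Let $y_1,\dots,y_k$ be a basis of a subspace $\mathfrak a\subset\mathfrak g$, and let $z=y_1\wedge\dots\wedge y_k\in\Lambda^k_k$. Then
$$\partial z=\sum_{i<j}\pm\,[y_i,y_j](2)\otimes\big(y_1\wedge\cdots\widehat{y_i}\cdots\widehat{y_j}\cdots\wedge y_k\big).$$
The products in parentheses are linearly independent. So $z$ is harmonic if and only if $\mathfrak a$ is abelian. In particular $C_k\subset Har^k_k$. Also, $\mathfrak n$ annihilates $z$ if and only if $\mathfrak n$ stabilizes $\mathfrak a$, because $\mathfrak n$ acts nilpotently. By Proposition 2.1, a monomial $z$ is therefore extremal if and only if $\mathfrak a$ is an abelian $\mathfrak b$-stable subspace of $\mathfrak g$.

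Any such subspace is spanned by positive root vectors. Indeed, if it contained a nonzero $h\in\mathfrak h_{\mathbb C}$, it would contain some $[h,e_\varphi]\neq0$ with $\varphi\in\Delta_+$, and this element does not commute with $h$. If it contained $e_{-\varphi}$ with $\varphi\in\Delta_+$, it would contain the nonzero element $[e_\varphi,e_{-\varphi}]$ of $\mathfrak h_{\mathbb C}$.

Hence the abelian $\mathfrak b$-stable subspaces of dimension $k$ are exactly the $\mathfrak a_\xi$, and the extremal monomials are exactly the $z_\xi$. By Proposition 2.2, $Har^k_k=\bigoplus_{\xi\in\Xi_k} V_\xi$. This sum lies in $C_k$, since $C_k$ is stable under the adjoint group and contains each $z_\xi$. QED

**3.2. Proof of Theorem 0.1.** By Proposition 3.1 and (1.5), each of [2]–[7] equals $\dim Har^k_k$. The Lie algebra $\mathfrak u^-$ has dimension $\dim\mathfrak g$ in each degree $p\geq1$. So expanding the product that defines $b_k$ and taking the Euler characteristic gives
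$$b_k=\sum_{n=0}^k(-1)^n\dim\Lambda^n_k=\sum_{n=0}^k(-1)^n\dim Har^n_k. \tag{3.1}$$
If $k\le h^\vee$, the terms of the last sum with $n<k$ vanish by Corollary 2.4. Hence $[1]=\dim Har^k_k$ as well. If $k<h^\vee$, Corollary 2.4 also gives $Har^k_m=0$ for all $m\ne k$. By (1.5) this is the last assertion of the theorem. QED

**3.3.** The endpoint $k=h^\vee$ is governed by the case of equality in Theorem 2.3. We use the following consequence of (1.1), of integrality, and of the dominance of $\psi$:
$$2(\varphi,\psi)\in\{0,\,1/h^\vee\}\qquad\text{for }\varphi\in\Delta_+,\ \varphi\ne\psi. \tag{3.2}$$

**Proof of Theorem 0.2.** Let $n=h^\vee$, and let $z\in\Lambda^n_m$ be extremal with $m>n$. Use the notation of the proof of Theorem 2.3, with $m$ in place of $k$. Then (2.4) forces $r=2$, and equality holds in (2.2).

By Proposition 2.1, $c(\varphi)=1$ means that $\mathfrak n$ annihilates $y$, so $y=e_\psi$. This applies to every factor of largest degree. Hence $e_\psi(2)$ is the only factor of degree 2, and $m=n+1$. The equality $c(\mu)=m-2$ now says that $z'\in\Lambda^{n-1}_{n-1}$ is extremal. By Proposition 3.1, $z=e_\psi(2)\wedge z_\xi$ for some $\xi\in\Xi_{n-1}$.

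For any $\xi\in\Xi_{n-1}$, formula (2.1) gives $c(\lambda_\xi+\psi)=n+2(\lambda_\xi,\psi)$. So $e_\psi(2)\wedge z_\xi$ is extremal if and only if $2(\lambda_\xi,\psi)=1$. The nonzero ideal $\mathfrak a_\xi$ has the root $\psi$ and $n-2$ other roots. By (3.2), the condition therefore holds if and only if $\xi\in\Xi^*$. Propositions 2.2 and 3.1 now give
$$H_{h^\vee}(\mathfrak u^-)\cong C_{h^\vee}\oplus\bigoplus_{\xi\in\Xi^*}V_{\lambda_\xi+\psi},$$
where the second summand has $t$-degree $-(h^\vee+1)$. With (1.5) and Theorem 0.1 this proves the dimension formula.

To see that $\Xi^*$ is not empty, let $S$ be the set of roots $\varphi\neq\psi$ with $(\varphi,\psi)>0$. These roots are positive. By (3.2),
$$(\operatorname{card}S+2)/h^\vee=4(\rho,\psi)=2(h^\vee-1)/h^\vee,$$
so $\operatorname{card}S=2h^\vee-4$. (This is the count of Proposition 4.19 in [Ko-4].) The map $\varphi\mapsto\psi-\varphi$ is an involution of $S$.

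Since $\psi/2$ is not a root, there is a strictly dominant $\eta\in\mathfrak h$ with $2(\varphi,\eta)\ne(\psi,\eta)$ for all $\varphi\in S$. Put
$$\Phi=\{\varphi\in S\cup\{\psi\}\mid 2(\varphi,\eta)>(\psi,\eta)\}.$$
This set consists of $\psi$ and half of $S$, so it has $h^\vee-1$ elements. Adding a positive root to an element of $\Phi$ gives either a nonroot or an element of $\Phi$. The sum of two elements of $\Phi$ is never a root, because its inner product with $\eta$ exceeds $(\psi,\eta)$. So $\Phi$ is the set of roots of an ideal $\mathfrak a_\xi$ with $\xi\in\Xi^*$. QED

**Remark 3.2.** The same computation, with (3.1) and Corollary 2.4, gives for $k=h^\vee+1$
$$(-1)^kb_k=\dim C_k-\sum_{\xi\in\Xi^*}\dim V_{\lambda_\xi+\psi}.$$
So for every $\mathfrak g$ the equality $[1]=[2]$ fails for the first time at $k=h^\vee+1$.

**Example.** For $\mathfrak g=\mathfrak{sl}_3$ we have $h^\vee=3$ and $C_3=C_4=0$. The set $\Xi^*$ has two elements, and each contributes a module of dimension 35. Hence $b_3=0$, $\dim H_3(\mathfrak u^-)=70$ and $b_4=-70$. This agrees with $\prod_p(1-x^p)^8=1-8x+20x^2-70x^4+\cdots$.
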